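# Necessary and sufficient conditions for the stability of Monge solutions on varying length spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wiranata proved that Monge solutions of $|\nabla u|=1$ are stable under perturbations of the domain and the metric, provided that distances converge, balls converge, and the limit space is proper. We replace these sufficient conditions by exact ones. Localized stability holds if and only if small balls converge, in the ambient metric, to balls that are compact in that metric. Distances need not converge, and the limit need not be locally compact. The same condition gives stability for general Hamilton–Jacobi equations. When distances converge and the limit is separable, we also characterize the sequences of domains for which the conclusion of Liu and Wiranata holds.

## 1. Setting and known results

All length spaces are complete and have more than one point. A *domain* is a nonempty connected open set, possibly the whole space. Open and closed balls are written $B$ and $\bar B$. The descending slope is
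$$|\nabla^-u|(x)=\limsup_{y\to x}\frac{(u(x)-u(y))_+}{d(x,y)}.$$
Following [LSZ], a locally Lipschitz function is a (Monge) *subsolution* if $|\nabla^-u|\le1$ everywhere, and a *solution* if $|\nabla^-u|=1$ everywhere.

Throughout, $\Omega$ and $\Omega_n$ are domains in length spaces $(X,d)$ and $(X_n,d_n)$. Put $R(x)=d(x,X\setminus\Omega)\in(0,\infty]$. The symbols $R_n,B_n,\bar B_n$ refer to $\Omega_n\subset X_n$.

The domains are compared in a metric space $(Z,\delta)$, with Hausdorff distance $\delta_H$. We assume that $\Omega\subset Z$ as a set and that arbitrary maps $\Omega_n\to Z$ are given. These maps are omitted from the notation. They are inclusions in [LW], and Gromov–Hausdorff approximations correspond to $Z=X$.

We write $x_n\to x$ if $x_n\in\Omega_n$, $x\in\Omega$ and $\delta(x_n,x)\to0$. **Our only standing assumption is that every $x\in\Omega$ is such a limit.** Every convergent subsequence can therefore be completed to a convergent sequence, so hypotheses on convergent sequences pass to subsequences.

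Consider the following conditions.

- **(C)** The function $u$ is real-valued, and $u_n(x_n)\to u(x)$ whenever $x_n\to x$.
- **(A1)** If $x_n\to x$ and $y_n\to y$, then $d_n(x_n,y_n)\to d(x,y)$.
- **(A2)** For each $x\in\Omega$ and each small $r>0$, there are $x_n\to x$ and $r_n\to r$ such that $V_n=\bar B_n(x_n,r_n)\subset\Omega_n$ and $\delta_H(V_n,V)\to0$, where $V=\bar B(x,r)$.

The best previous result for varying domains is the following, stated for sequences.

**Theorem (Liu–Wiranata [LW, Theorem 1.1]).** *Assume (A1) and (A2). Assume that $X$ is proper and that $d$-convergence implies $\delta$-convergence. If solutions $u_n$ on $\Omega_n$ converge to $u$ in the sense (C), then $u$ is a solution on $\Omega$.*

Examples in [LW] show that neither (A2) nor properness can simply be deleted. The other closest results are these.

- Makida and Nakayasu [MN] prove stability of metric viscosity solutions on whole spaces that converge in a proper ambient space. They assume (A1), and remark that it "must be essential".
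- Makida [M] treats Gromov–Hausdorff convergence of proper geodesic spaces, with Hamiltonians monotone in the slope.
- On a fixed space, Jiang and Cui [JC] prove stability under locally uniform convergence, and under pointwise convergence if the space is locally compact. They give a counterexample in Wasserstein space.

These theorems give sufficient conditions. I know of no earlier characterization.

## 2. Results

### Localized stability

For functions $u_n$ on $\Omega_n$, the lower half-relaxed limit [BP] is
$$u_*(x)=\sup_{\sigma>0}\ \liminf_n\ \inf\{u_n(y):y\in\Omega_n,\ \delta(y,x)<\sigma\}.$$
Under (C) it equals $u$. For a subsolution $v$, let $E(v)=\{|\nabla^-v|<1\}$ be the set where the equation fails. For $E_n\subset\Omega_n$, let $\operatorname{Ls}E_n\subset\Omega$ be the set of subsequential limits of points of $E_n$.

**Theorem 1.** *The following are equivalent.*

**(S)** *Let $u_n$ be subsolutions on $\Omega_n$, with $n$ in any infinite set of indices, and let $u_*$ be finite at some point. Then $u_*$ is a subsolution on $\Omega$, and $E(u_*)\subset\operatorname{Ls}E(u_n)$.*

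**(B)** *For each $x\in\Omega$ there is $r_x\in(0,R(x)]$ such that the following holds for $0<r<r_x$. The ball $\bar B(x,r)$ is $\delta$-compact. Whenever $x_n\to x$, the balls $\bar B_n(x_n,r)$ eventually lie in $\Omega_n$, and*
$$\delta_H\big(\bar B_n(x_n,r),\bar B(x,r)\big)\to0.$$

*If these conditions hold, one can take $r_x=R(x)$.*

In particular, under (B), the lower limit of any sequence of solutions is a solution as soon as it is finite at one point. No convergence of the sequence is needed.

The hypotheses of [LW] imply (B), as we check in Section 4. The converse fails. For example, (B) holds for the $n$-particle approximation of Wasserstein space, where (A1) is false and the limit is not locally compact (Section 8).

Theorems 7 and 8 show that (B) also gives stability for general Hamilton–Jacobi equations, in the Monge and viscosity senses. Thus localized stability of the eikonal equation alone implies stability for all these equations.

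### Stability on the given domains

Property (S) also concerns functions that solve the equation on only part of $\Omega_n$. If one considers only solutions on all of $\Omega_n$, as in [LW], no condition on small balls can be both necessary and sufficient (Example 3). The exact condition involves the ways of leaving $\Omega_n$.

For a domain $U$, let $\rho(x,y)<\infty$ be the infimum of the lengths of curves in $U$ from $x$ to $y$. For a sequence $w=(w_j)_{j\ge0}$ in $U$, put
$$t_j=\sum_{i<j}\rho(w_i,w_{i+1}),\qquad b_w(x)=\lim_j\big(\rho(x,w_j)-t_j\big).$$
The sequence under the limit is nonincreasing. Call $w$ an *exit* of $U$ if it does not converge in $U$ and $b_w$ is finite. If $U$ is $\rho$-bounded, the functions $b_w$ of exits are, up to constants, the intrinsic distances to the points added by completing $(U,\rho)$.

**Theorem 2.** *Assume (A1), and let $(\Omega,d)$ be separable. For each $x\in\Omega$ fix a sequence $x^{(n)}\to x$. The following are equivalent.*

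*(i) Along every subsequence, every limit in the sense (C) of solutions on $\Omega_n$ is a solution on $\Omega$.*

*(ii) Every $x\in\Omega$ satisfies both conditions below.*

- **(G1)** $\liminf_nR_n(x^{(n)})>0$.
- **(G2)** *For all small $r>0$ and all $\eta>0$ there is a finite set $F\subset\bar B(x,r)$ such that, for all large $n$ and every exit $w$ of $\Omega_n$,*
$$r+\min_{z\in F}b_w(z^{(n)})\le b_w(x^{(n)})+\eta.$$

*Separability is not needed for (ii)$\Rightarrow$(i).*

Condition (G2) says that every exit can be reached, with a detour of about $\eta$ at most, through one of finitely many points of the limit space. It can hold when (A2) fails, and when $\Omega$ is nowhere locally compact.

Without (A1), statement (i) can hold vacuously: on $(0,1)$ with $d_n(x,y)=n|x-y|$, no sequence of solutions converges. We do not characterize (i) in that generality. However, (A1) can be deleted from the theorem of [LW].

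**Theorem 3.** *Assume (A2), and let solutions $u_n$ converge to $u$ in the sense (C). Then $u$ is a solution in each of the following cases.*

*(a) The balls $V$ in (A2) are $\delta$-compact.*

*(b) The convergence is uniform on these balls: $u_n(y_n)-u(y_n')\to0$ whenever $y_n\in V_n$, $y'_n\in V$ and $\delta(y_n,y_n')\to0$.*

For a fixed space, we obtain the converse of the pointwise stability result of [JC].

**Theorem 4.** *A complete length space $X$ is proper if and only if, on every domain $\Omega\subsetneq X$, every real-valued pointwise limit of a sequence of solutions is a solution. It suffices to test nondecreasing sequences.*

## 3. Preliminaries

We use Ekeland's principle [E] in the following form. Let $f$ be real-valued, lower semicontinuous and bounded below on a complete metric space. For every $x$ and $\lambda>0$, there is $z$ such that $f(z)+\lambda d(x,z)\le f(x)$ and $z$ minimizes $f+\lambda d(z,\cdot)$.

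In a length space, open balls are domains and are dense in the corresponding closed balls. If $B(x,r)\subset U$, then $\rho(x,y)=d(x,y)$ for $y\in B(x,r)$. The next lemma is essentially [LW, Theorem 2.2].

**Lemma 5.** *Let $v$ be continuous on a domain $U$, let $c,r>0$, and let $\bar B(x,r)\subset U$.*

*(a) If $|\nabla^-v|\le c$ on $U$, then $v$ is $c$-Lipschitz for $\rho$, and hence locally $c$-Lipschitz for $d$.*

*(b) If $\inf_{\bar B(x,r)}v>v(x)-cr$, then some $z\in B(x,r)$ satisfies $v(z)\le v(x)$ and $|\nabla^-v|(z)<c$.*

*(c) If $v$ is a solution, then $\inf_{\bar B(x,r)}v=v(x)-r$ and $\sup_{\bar B(x,r)}v\le v(x)+r$.*

*Proof.* (a) Otherwise there are $c'>c$ and a unit-speed curve $\gamma:[0,\ell]\to U$ with $v(\gamma(0))-v(\gamma(\ell))>c'\ell$. The function $v(\gamma(t))+c't$ attains its maximum at some $t_0<\ell$. Then $|\nabla^-v|(\gamma(t_0))\ge c'$, a contradiction.

(b) Choose $0<\lambda<c$ with $\inf_{\bar B(x,r)}v>v(x)-\lambda r$. Ekeland's principle on $\bar B(x,r)$ gives $z$ with $v(z)\le v(x)$, $d(x,z)<r$ and $|\nabla^-v|(z)\le\lambda$.

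(c) Combine (a) and (b) with $c=1$. ∎

Conversely, the definition of the slope gives
$$\inf_{\bar B(x,r)}v\le v(x)-r\ \text{ for all small }r\quad\Longrightarrow\quad|\nabla^-v|(x)\ge1.\tag{1}$$
By moving along almost shortest curves, we see from (1) that the distance to a nonempty set is a solution wherever it is positive.

The function $u_*$ is $\delta$-lower semicontinuous. It satisfies $u_*(x)\le\liminf u_n(x_n)$ whenever $x_n\to x$ along a subsequence. A diagonal argument gives a subsequence and points $x_n\to x$ with $u_n(x_n)\to u_*(x)$. We call these points a *recovery sequence*.

Finally, if all small closed balls about $x$ are $\delta$-compact, then
$$d(y^j,x)\to0\quad\Longrightarrow\quad\delta(y^j,x)\to0.\tag{2}$$
Indeed, the sequence eventually lies in a $\delta$-compact set, and each of its $\delta$-cluster points lies in every small $\bar B(x,r)$.

## 4. Proof of Theorem 1

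We use two properties of a sequence $x_n\to x$, possibly defined only along a subsequence, and a radius $0<r<R(x)$.

- **(P)** Every sequence $y_n\in\bar B_n(x_n,r)$, defined for infinitely many $n$, has a subsequence that lies in $\Omega_n$ and converges to a point of $\bar B(x,r)$.
- **(L)** Every $y\in B(x,r)$ is the limit of a sequence $y_n\in\bar B_n(x_n,r)\cap\Omega_n$.

Condition (B) clearly gives both for $r<r_x$.

### Step 1: (B) implies (S)

Write $u=u_*$. By (2), $u$ is $d$-lower semicontinuous. Fix $x$ and a recovery sequence $x_n\to x$. If $d(x,y)<r<r_x$, take $y_n$ from (L). Lemma 5(a) gives $u_n(y_n)\le u_n(x_n)+r$ for large $n$. Hence, in $[-\infty,\infty]$,
$$u(y)\le u(x)+d(x,y)\qquad\text{whenever }d(x,y)<r_x.\tag{3}$$

Let $\gamma:[0,\ell]\to\Omega$ have unit speed. The set of $t$ with $u(\gamma(t))\le u(\gamma(0))+t$ is closed, by lower semicontinuity. By (3), its largest element is $\ell$. Thus $u(y)\le u(x)+\rho(x,y)$ for all $x,y\in\Omega$. Since $u$ is finite at one point, it is finite everywhere and is a subsolution.

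Now let $x\notin\operatorname{Ls}E(u_n)$. There is $\sigma>0$ such that, for large $n$, all points of $E(u_n)$ have $\delta$-distance at least $\sigma$ from $x$. For small $r$, (2) and (B) then show that $\bar B_n(x_n,r)$ eventually misses $E(u_n)$. By Lemma 5(b), there are $y_n\in\bar B_n(x_n,r)$ with
$$u_n(y_n)\le u_n(x_n)-r+1/n.$$
By (P), a subsequence converges to some $y\in\bar B(x,r)$, and $u(y)\le u(x)-r$. By (1), $x\notin E(u)$.

### Step 2: (S) implies (P) and (L) for all $r<R(x)$

Let $y_n\in\bar B_n(x_n,r)$, and let $u_n$ be the restriction of $d_n(y_n,\cdot)$ to $\Omega_n$. Then
$$E(u_n)=\{y_n\}\cap\Omega_n,\qquad u_*\ge0,\qquad u_*(x)\le r.$$
By (S), $u_*$ is a subsolution. For $r<r'<R(x)$ we have
$$\inf_{\bar B(x,r')}u_*\ge0>u_*(x)-r'.$$
Lemma 5(b) gives a point $y\in E(u_*)\cap B(x,r')$. By (S), a subsequence of $(y_n)$ lies in $\Omega_n$ and converges to $y$.

Repeat this argument along that subsequence, whose only limit point is $y$. It gives $d(x,y)<r'$ for every $r'\in(r,R(x))$. This proves (P).

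For (L), apply (S) to $u_n=d_n(x_n,\cdot)$ along an arbitrary subsequence. Since $u_*(x)=0$, Lemma 5(a) gives $u_*(y)\le d(x,y)<r$. A recovery sequence at $y$ therefore eventually lies in $\bar B_n(x_n,r)$. As the subsequence was arbitrary, the $\delta$-distance from $y$ to $\bar B_n(x_n,r)\cap\Omega_n$ tends to zero.

### Step 3: (P) and (L) for all $r<R(x)$ imply (B) with $r_x=R(x)$

By (P) and uniqueness of limits, if $x_n\to x$ and $y_n\to y$, then
$$d(x,y)\le\liminf_nd_n(x_n,y_n)\quad\text{whenever the right side is less than }R(x).\tag{4}$$

Fix $x_n\to x$ and $r<R(x)$. Given points $y^j\in\bar B(x,r)$, use (L) to choose increasing indices $n_j$ and points $y_{n_j}$ with
$$\delta(y_{n_j},y^j)<1/j,\qquad d_{n_j}(x_{n_j},y_{n_j})\le r+1/j.$$
By (P) and (4), a subsequence of $(y_{n_j})$ converges to a point of $\bar B(x,r)$. The corresponding points $y^j$ have the same $\delta$-limit. Thus $\bar B(x,r)$ is $\delta$-compact.

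By (P), the balls $\bar B_n(x_n,r)$ eventually lie in $\Omega_n$ and in any given $\delta$-neighbourhood of $\bar B(x,r)$. By (2), $B(x,r)$ is $\delta$-dense in $\bar B(x,r)$. It therefore contains a finite $\varepsilon$-net of $\bar B(x,r)$ for each $\varepsilon>0$. Applying (L) to the points of this net gives the other half of the Hausdorff convergence. ∎

**The hypotheses of [LW] imply (B).** They make closed balls $\delta$-compact, and (L) follows from (A1). Let $x_n\to x$, let $r<r'$ be small, and take $V_n$ from (A2) for the radius $r'$. By (A1), $\bar B_n(x_n,r)\subset V_n$ for large $n$. Compactness and (A1) now give (P), and the last paragraph of Step 3 gives (B). The geometric hypotheses of [M, Theorem 1.1] and [MN, Theorem 3.1] also give (P) and (L) directly.

## 5. Proof of Theorem 2

The next lemma adapts to domains the representation by Busemann functions in max-plus potential theory [AGW].

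**Lemma 6.** *Let $U$ be a domain in a complete length space.*

*(a) For every exit $w$, the function $b_w$ is a solution on $U$.*

*(b) If $v$ is a solution on $U$, $x\in U$ and $\eta>0$, then some exit $w$ satisfies*
$$v-v(x)\le b_w-b_w(x)+\eta\quad\text{on }U.$$

*Proof.* In this proof, $R$ denotes the distance to the complement of $U$.

(a) The function $b_w$ is $1$-Lipschitz for $\rho$. Fix $y\in U$ and $r<R(y)$. If $t_j\to\infty$, then $\rho(y,w_j)\ge b_w(y)+t_j\to\infty$. Otherwise $(w_j)$ is Cauchy, and its limit lies outside $U$. In both cases $\rho(y,w_j)>r$ for large $j$.

Join $y$ to $w_j$ in $U$ by a curve of length less than $\rho(y,w_j)+1/j$, and let $z_j$ be its point at arclength $r$. Then
$$b_w(z_j)\le\rho(z_j,w_j)-t_j\le\rho(y,w_j)-t_j-r+1/j.$$
The right side tends to $b_w(y)-r$, so (1) applies.

(b) Put $w_0=x$. Given $w_j$, let $s_j=\min\{1,R(w_j)/2\}$. By Lemma 5(c), choose $w_{j+1}\in\bar B(w_j,s_j)$ with
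$$v(w_{j+1})\le v(w_j)-s_j+\min\{s_j/2,\ 2^{-j-1}\eta\}.$$
Then $s_j/2\le d(w_j,w_{j+1})=\rho(w_j,w_{j+1})\le s_j$. If $(w_j)$ converged in $U$, the numbers $s_j$ would have a positive limit, which is impossible.

Summing the inequalities gives $v(w_j)\le v(x)-t_j+\eta$. Hence, for $y\in U$,
$$v(y)\le v(w_j)+\rho(y,w_j)\le v(x)+\eta+\rho(y,w_j)-t_j.$$
So $w$ is an exit and $v-v(x)\le b_w+\eta$. Finally, $b_w(x)\le\rho(x,w_0)-t_0=0$. ∎

We also record a consequence of (G1). If $d(x,y)<\liminf_nR_n(x^{(n)})$ and $y_n\to y$, then (A1) and Lemma 5(a) give, for any subsolutions $u_n$,
$$\limsup_n|u_n(y_n)-u_n(x^{(n)})|\le d(x,y).\tag{5}$$

**(ii) implies (i).** Let solutions $u_n$ converge to $u$ in the sense (C). By (5), $u$ is continuous and $|\nabla^-u|\le1$. By Lemma 5(a), it is a subsolution.

Fix $x$, a small $r$, and $\eta>0$, and take $F$ from (G2). Apply Lemma 6(b) to $u_n$ at $x^{(n)}$. For large $n$ this gives
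$$\min_{z\in F}u_n(z^{(n)})\le u_n(x^{(n)})-r+2\eta.$$
Since $F$ is finite, $\min_Fu\le u(x)-r+2\eta$. Let $\eta\to0$ and use (1).

**(i) implies (G1).** Otherwise, along a subsequence, there are points $\xi_n\in X_n\setminus\Omega_n$ with $d_n(x^{(n)},\xi_n)\to0$. By (A1), the solutions $d_n(\xi_n,\cdot)$ converge to $d(x,\cdot)$ in the sense (C). This limit has descending slope $0$ at $x$, contradicting (i).

**(i) implies (G2).** Suppose that (G2) fails for some $x$, $r<R(x)$ and $\eta>0$. Let $F_k$ be increasing finite sets whose union is dense in $\bar B(x,r)$. By Lemma 6(a), there are increasing indices $n_k$ and solutions $v_k$ on $\Omega_{n_k}$ with
$$v_k(x^{(n_k)})=0,\qquad v_k(z^{(n_k)})>-r+\eta\quad(z\in F_k).$$

We have already proved (G1) at every point, so (5) is available. It shows that the set of $y$ for which $(v_k(y^{(n_k)}))_k$ is bounded is both open and closed. This set is therefore $\Omega$. Pass to a subsequence along which these values converge for all $y$ in a countable dense set. By (5), they converge for every $y\in\Omega$. By (5) with $x=y$, the convergence holds in the sense (C).

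The limit $v$ is a solution by (i). It satisfies $v(x)=0$ and, by continuity, $v\ge-r+\eta$ on $\bar B(x,r)$. This contradicts Lemma 5(c). ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Under (C), both $u$ and $-u$ are lower half-relaxed limits, so $u$ is $\delta$-continuous. By extracting $\delta$-convergent subsequences of $(y_n')$, we see that (a) implies (b).

Assume (b), and take $x_n,r_n,V_n,V$ from (A2). Lemma 5(c) gives
$$\inf_{V_n}u_n=u_n(x_n)-r_n,\qquad\sup_{V_n}u_n\le u_n(x_n)+r_n.$$
Every $y\in V$ is a limit of points of $V_n$, so $|u(y)-u(x)|\le r$.

Choose $y_n\in V_n$ with $u_n(y_n)\le u_n(x_n)-r_n+1/n$, and choose $y_n'\in V$ with $\delta(y_n,y_n')\to0$. By (b), $\inf_Vu\le u(x)-r$.

Both conclusions hold for every $x$ and all small $r$. Hence $u$ is continuous and $|\nabla^-u|=1$. It is locally Lipschitz by Lemma 5(a). ∎

**Proof of Theorem 4.** On a fixed domain, Lemma 5(a) shows that pointwise convergence of solutions implies (C), with $\delta=d$. If $X$ is proper, Theorem 3(a) applies.

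If $X$ is not proper, completeness gives a bounded sequence $(y_k)$ and $\sigma>0$ with $d(y_j,y_k)\ge4\sigma$ for $j\ne k$. The functions
$$u_n=\inf_{k\ge n}d(\cdot,y_k)$$
increase to the finite $1$-Lipschitz function $u=\liminf_kd(\cdot,y_k)$. An open ball of radius $2\sigma$ contains at most one $y_k$, so $u\ge2\sigma$.

Ekeland's principle on $X$ gives a point $x$ with $|\nabla^-u|(x)\le1/2$. For large $n$ we have $u_n(x)>\sigma$, so $u_n$ is positive on $\Omega=B(x,\sigma)$. Thus $\Omega\ne X$, and these $u_n$ are solutions on $\Omega$. Their limit is not a solution. ∎

## 7. General Hamiltonians

In this section we assume (B). By Theorem 1, (P) and (L) hold for all $r<R(x)$. Together with (4) and a diagonal argument, they give the following lifting property:

**(L′)** If $x_n\to x$ and $d(x,y)<R(x)$, then along a subsequence there are $y_n\to y$ with $d_n(x_n,y_n)\to d(x,y)$.

### Monge solutions

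**Theorem 7.** *Let $H_n:\Omega_n\times\mathbb R\times[0,\infty)\to\mathbb R$ be nondecreasing in the last variable. Suppose that $H_n(x_n,v_n,p_n)\to H(x,v,p)$ whenever $x_n\to x$, $v_n\to v$ and $p_n\to p$. Suppose that each $H(x,v,\cdot)$ is continuous and takes a positive value.*

*If locally Lipschitz functions $u_n$ satisfy $H_n(\cdot,u_n,|\nabla^-u_n|)=0$ and $u=u_*$ is real-valued, then $u$ is locally Lipschitz and $H(\cdot,u,|\nabla^-u|)=0$.*

Strict monotonicity and a nonvanishing slope, which are assumed in the extension sketched in [LW, §3.2], are not needed. The use of Ekeland's principle to transfer slope bounds to a limit is standard in variational analysis; see [GL].

*Proof.* Fix $x$ and $c>0$ with $H(x,u(x),c)\ne0$. There is $\sigma>0$ such that $H_n(z,v,c)$ has the same sign as $H(x,u(x),c)$ whenever $n$ is large, $|v-u(x)|\le\sigma$, and
$$z\in W_n:=\{z\in\Omega_n:\delta(z,x)<\sigma\}.$$
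By (2), choose $r>0$ with $3r<R(x)$, $cr<\sigma/2$, and $\delta(\cdot,x)<\sigma$ on $\bar B(x,3r)$. If $y_n\to y\in B(x,r)$, then (P) gives $\bar B_n(y_n,2r)\subset W_n$ for large $n$.

*Suppose that $H(x,u(x),c)>0$.* Let $T$ be truncation to $[u(x)-\sigma,u(x)+\sigma]$. Monotonicity of $H_n$ gives $|\nabla^-(Tu_n)|\le c$ on $W_n$. For $y,y'\in B(x,r)$, take a recovery sequence $y_n\to y$ and lift $y'$ by (L′). Lemma 5(a) in $B_n(y_n,2r)$ gives, in the limit,
$$Tu(y')\le Tu(y)+c\,d(y,y').$$
Since $cr<\sigma$, it follows that $u=Tu$ on $B(x,r)$. Thus $u$ is $c$-Lipschitz near $x$. Such a $c$ exists at every $x$, so $u$ is locally Lipschitz.

*Suppose that $H(x,u(x),c)<0$.* We claim that $|\nabla^-u|(x)\ge c$. Otherwise, after decreasing $r$, we have $\inf_{\bar B(x,r)}u>u(x)-cr$. For a recovery sequence $x_n\to x$, (P) gives
$$\inf_{\bar B_n(x_n,r)}u_n>u_n(x_n)-cr$$
for large $n$. Lemma 5(b) then gives $z_n\in W_n$ with $|u_n(z_n)-u(x)|\le\sigma$ and $|\nabla^-u_n|(z_n)<c$. The equation and monotonicity yield $0\le H_n(z_n,u_n(z_n),c)<0$, a contradiction.

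Put $p=|\nabla^-u|(x)$. We have shown that $H(x,u(x),c)\le0$ for $0<c<p$, and that $H(x,u(x),c)\ge0$ for $c>p$. Also $H_n(x_n,u_n(x_n),0)\le0$ along a recovery sequence, so $H(x,u(x),0)\le0$. Continuity gives $H(x,u(x),p)=0$. ∎

### Viscosity solutions

Let $I$ be an open interval, and consider
$$F(t,x,u,\partial_tu,|\nabla u|)=0\quad\text{on }I\times\Omega.$$
Here $|\nabla\psi|$ is the local Lipschitz constant in $x$. We use the notion of solution of Gangbo and Święch [GS].

A *test pair* consists of locally Lipschitz functions $\psi_1,\psi_2$ with continuous time derivatives, such that $|\nabla\psi_1|=|\nabla^-\psi_1|$ and this function is continuous. Put $\psi=\psi_1+\psi_2$. An upper semicontinuous real function $u$ is a *viscosity subsolution* if, at each local maximum $(t,x)$ of $u-\psi$,
$$\inf\big\{F(t,x,u,\partial_t\psi,q):q\ge0,\ |q-p|\le c\big\}\le0.$$
Here $p=|\nabla\psi_1|(t,x)$, and $c$ is the upper semicontinuous envelope of $|\nabla\psi_2|$ at $(t,x)$. A function $u$ is a *viscosity supersolution* if $-u$ is a subsolution for $-F(t,x,-v,-\tau,q)$. Stationary equations are included by taking $u$ independent of $t$, and $F$ independent of $t$ and $\partial_tu$.

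Half-relaxed limits are now taken with the real variables varying too. Upper limits are defined by $u^*=-(-u)_*$.

**Theorem 8.** *Let $F_n$ be arbitrary real functions, and let $u_n$ be viscosity subsolutions for $F_n$ on $I\times\Omega_n$. If $u^*$ is real-valued, it is a viscosity subsolution for $F_*$. The corresponding statement holds for supersolutions, with $u_*$ and $F^*$.*

*Proof.* By symmetry it suffices to treat subsolutions. As in [MN], we replace a test function by distance functions. We then lift their base points by (L′).

Let $u=u^*$, which is upper semicontinuous by (2). Suppose that $u-\psi$ has a local maximum at a point which, after translating time, is $(0,x)$. Let $p,c$ be as above, and let $\tau=\partial_t\psi(0,x)$. Fix $\eta\in(0,1)$, and put $k=p+\eta$ and $m=c+\eta$.

Using Lemma 5(a), choose $0<r<\min\{\eta,R(x)/4\}$ such that $[-r,r]\subset I$ and the following hold on $Q=[-r,r]\times\bar B(x,r)$:

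- the maximum of $u-\psi$ is attained at $(0,x)$;
- $|\partial_t\psi-\tau|\le\eta$;
- $\psi_1(0,\cdot)$ is $k$-Lipschitz and $\psi_2(0,\cdot)$ is $m$-Lipschitz.

There is a point $a$ with $0<s:=d(x,a)<r/6$ and $\psi_1(0,a)\le\psi_1(0,x)-(p-\eta)s$. For $p>0$ this follows from $|\nabla^-\psi_1|(0,x)=p$, and for $p=0$ from the Lipschitz bound. Therefore, on $Q$,
$$u(t,y)\le u(0,x)+\tau t+\eta|t|+k\big(d(a,y)-s\big)+m\,d(x,y)+2\eta s.\tag{6}$$

Along a subsequence, choose $(t_n,x_n)\to(0,x)$ with $u_n(t_n,x_n)\to u(0,x)$, and choose $a_n\to a$ with $d_n(x_n,a_n)\to s$. On $Q_n=[-r,r]\times\bar B_n(x_n,r)$ define
$$\Phi_n(t,y)=u_n(t,y)-\tau t-2\eta\sqrt{t^2+s^2}-k\,d_n(a_n,y)-m\,d_n(x_n,y).$$
Then $\Phi_n(t_n,x_n)\to u(0,x)-ks-2\eta s$.

By (P), every sequence of points of $Q_n$ has a subsequence converging to a point of $Q$. Inequality (4) applies at $x$, and also at $a$ because $R(a)>3r$. Together with (6), it shows that the upper limit of $\Phi_n+\eta|t|$ along this subsequence is at most $u(0,x)-ks+2\eta s$. Hence, for large $n$,
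$$\Phi_n(t,y)+\eta|t|\le\Phi_n(t_n,x_n)+5\eta s\quad\text{on }Q_n.\tag{7}$$

Apply Ekeland's principle to the lower semicontinuous function $y\mapsto-\max_{|t|\le r}\Phi_n(t,y)$, starting at $x_n$, with $\lambda=10\eta$. We obtain a point $(\theta_n,z_n)$ that maximizes $\Phi_n(t,y)-10\eta\,d_n(z_n,y)$ on $Q_n$ and satisfies
$$\Phi_n(\theta_n,z_n)\ge\Phi_n(t_n,x_n)+10\eta\,d_n(x_n,z_n).$$
Combining this with (7) gives, for large $n$,
$$d_n(x_n,z_n)\le s/2,\qquad|\theta_n|\le5s,\qquad|u_n(\theta_n,z_n)-u(0,x)|\le Cs,$$
where $C$ depends only on $\tau,p,c$. In particular, the maximum is interior, and $d_n(a_n,z_n)>s/4$.

Choose a nondecreasing $C^1$ function $\chi$ with $\chi'(0)=0$ and $\chi(\ell)=\ell$ for $\ell\ge s/4$. The functions
$$k\,\chi(d_n(a_n,y)),\qquad\tau t+2\eta\sqrt{t^2+s^2}+m\,d_n(x_n,y)+10\eta\,d_n(z_n,y)$$
form a test pair, since both slopes of the first equal $k\chi'(d_n(a_n,y))$. So there are $\tau_n$ and $q_n\ge0$ with
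$$|\tau_n-\tau|\le2\eta,\qquad|q_n-p|\le c+12\eta,\qquad F_n\big(\theta_n,z_n,u_n(\theta_n,z_n),\tau_n,q_n\big)\le1/n.$$

By (P), the five arguments of $F_n$ converge along a subsequence, and $F_*\le0$ at their limit. Now let $\eta\to0$, recalling that $s<\eta$. By (2) and the lower semicontinuity of $F_*$, there is $q\ge0$ with $|q-p|\le c$ and $F_*(0,x,u(0,x),\tau,q)\le0$. ∎

## 8. Examples

**Example 1: (B) without (A1).** In $Z=\mathbb R^2$, let
$$X=[0,\infty)\times\{0\},\qquad X_n=\big([0,\infty)\times\{0,1/n\}\big)\cup\big(\{0\}\times[0,1/n]\big),$$
with their arclength metrics. Let $\Omega$ and $\Omega_n$ be the parts where the first coordinate is less than $1$. Condition (B) holds by inspection. Condition (A1) fails, because $(t,0)$ and $(t,1/n)$ have the same limit while their $d_n$-distance tends to $2t$.

**Example 2: particles and Wasserstein space.** Let $1\le p<\infty$ and $\Omega=X=(\mathcal P_p(\mathbb R^m),W_p)$. This is a complete geodesic space that is not locally compact. As in [AGS], we use weak convergence as an auxiliary topology: $Z$ is the space of probability measures, and $\delta$ metrizes weak convergence. Let
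$$\Omega_n=X_n=(\mathbb R^m)^n,\qquad d_n(x,y)^p=\frac1n\sum_{i=1}^n|x^i-y^i|^p,$$
and map each configuration to its empirical measure. Every $\mu\in X$ is a limit of configurations. Condition (A1) fails, as one sees by relabelling particles. We verify (P) and (L) for $x_n\to\mu$.

For (P), let $d_n(x_n,y_n)\le r$. The empirical measures of the pairs $(x_n^i,y_n^i)$ are tight, since their first marginals are tight and their transport costs are at most $r^p$. Any weak limit couples $\mu$ to some $\nu$ at cost at most $r^p$. Thus a subsequence of $(y_n)$ converges to $\nu\in\bar B(\mu,r)$.

For (L), let $(\xi,\xi+V)$ be a coupling of $\mu$ and $\nu$ with $\|V\|_{L^p}<r$. The set of limits of sequences in $\bar B_n(x_n,r)$ is $\delta$-closed, so we may approximate $\nu$ while keeping $\|V\|_{L^p}<r$. Approximating $V$ in $L^p$, we may assume that it takes finitely many values $v_j$. Approximating in $L^1(\mu)$, we may also assume that the conditional probabilities $g_j(\xi)=\mathbb P(V=v_j\mid\xi)$ are given by continuous nonnegative functions with sum $1$.

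Move each particle $x_n^i$ by $v_j$ with probability $g_j(x_n^i)$, independently. The expected empirical measures of positions and displacements converge weakly to the law of $(\xi,V)$. By Hoeffding's inequality and the Borel–Cantelli lemma, applied to a countable convergence-determining family of bounded continuous functions, the empirical measures themselves converge almost surely. Any such realization gives $y_n\to\nu$ and $d_n(x_n,y_n)\to\|V\|_{L^p}<r$.

By Step 3 of Section 4, (B) holds. Hence Theorems 1, 7 and 8 apply. For particle approximations with a different notion of viscosity solution, see [T].

**Example 3: stability without (A2).** Let $Z=X_n$ be the real line with a unit segment $J$ attached at $0$. Let $X=\mathbb R$, $\Omega=(-1,1)$ and $\Omega_n=\Omega\cup J$. Then (A1) and (G1) hold, but (A2) fails at $0$. Every exit converges to $1$ or $-1$, so (G2) holds with $F=\{x-r,x+r\}$. Theorem 2 gives stability.

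Now delete the free endpoint of $J$ from $\Omega_n$. The distance to that endpoint is a solution on $\Omega_n$, and its limit $1+|x|$ is not a solution on $\Omega$. The small balls about points of $\Omega$ are the same in both cases, so they cannot determine whether stability holds.

**Example 4: stability without local compactness.** Let $Z=X=X_n$ be the closed unit ball of $\ell^2$, with the norm metric. Let $K\subset X$ be a nonempty compact set with finite-dimensional span, and put $\Omega=\Omega_n=X\setminus K$. No point of $\Omega$ has a compact neighbourhood.

Any $x,y\in\Omega$ are joined in $\Omega$ by two segments through a point that is close to their midpoint and lies outside the span of $K\cup\{x,y\}$. Hence $\rho=d$, and for each exit $w$ the function $b_w$ equals $\|\cdot-\xi\|$ plus a constant, for some $\xi\in K$.

Take $x^{(n)}=x$. Condition (G1) is clear. For (G2), choose a finite $\eta/2$-net of $K$, and let $F$ consist of the points at distance $r$ from $x$ on the segments from $x$ to this net. By Theorem 2, every real-valued pointwise limit of solutions on $\Omega$ is a solution.
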